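\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cov}{cov}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Self-injective V-rings]{Directly finite self-injective V-rings have bounded index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the question whether a right self-injective ring whose simple
modules are injective must have bounded index of nilpotence. A positive
answer was known under restrictions on the size of the ring. We prove
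it, with no such restriction, for all directly finite rings, and so for
all two-sided self-injective rings. More precisely, we show that a right
self-injective left or right V-ring is the product of a ring of bounded
index and finitely many prime rings of type III. We give a lower bound
for the size of these prime factors, but we do not decide whether they
can occur.
\end{abstract}
\maketitle

\section{Introduction}

A ring is a right V-ring if all its simple right modules are injective.
By a theorem of Kaplansky (see \cite{RZ}) the commutative V-rings are
exactly the commutative von Neumann regular rings. Without commutativity
neither condition implies the other. What survives is that a regular
ring with artinian primitive factors is a V-ring on both sides
\cite[Chapter 6]{G}. This applies to regular rings of bounded index of
nilpotence, and it is an old problem to find out how far a converse
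holds (see \cite{G} and \cite{JST} for background).

Let us look at right self-injective rings. Here a V-ring is
automatically regular, and those of bounded index are the finite
products of matrix rings over abelian regular rings. So the problem
takes the following form.

\begin{quote}
\emph{Does every right self-injective V-ring have bounded index?}
\end{quote}

Tyukavkin \cite{T} gave a positive answer under a bound on the dimension
of the ring over its center, and results with size restrictions were
also obtained by D. Herbera. It is easy to see where such restrictions
come from. If the index is unbounded, almost disjoint sets of integers
give a cyclic module containing a direct sum of $2^{\aleph_0}$ copies of
one simple module $S$. If $S$ is injective, this forces
$|S|\geq 2^{2^{\aleph_0}}$. Counting of this kind goes back to Osofsky
\cite{O} (see also \cite{FS}), and it gives no contradiction when the
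ring is large. There are arbitrarily large rings to be dealt with, for
instance the rank completions of uncountable tensor products of matrix
algebras.

We will remove the size restrictions except in one case. We prove
(Theorem \ref{main}) that a right self-injective ring which is a left or
a right V-ring is the product of a ring of bounded index and finitely
many prime rings of type III. This settles the question for directly
finite rings, for two-sided self-injective rings and for all rings of
types I and II. For prime rings of type III we only obtain a lower bound
on the cardinality of a counterexample, and in that case the question
stays open.

The main point is type II. There we need a simple module which is
repeated $|R|$ times in a cyclic module, and no large division subring
is given from which to take parameters. We use the rank metric instead.
By transfinite induction we build as many submodules in approximate
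general position as there are points in a separated subset of the ring
(Theorem \ref{genpos}). This is a rank metric version of the
Erd\H{o}s--Kaplansky theorem on the dimension of a dual space
\cite[Chapter IX]{J}. Countably many such configurations have to fit in
the ring at once, so each must lie in a very small corner. An argument
modelled on Riesz's lemma for normed spaces takes care of this.

Section \ref{prelim} collects the facts on regular rings that we use. In
Section \ref{obstr} we give two obstructions to the injectivity of a
simple module, one by counting and one by ultraproducts. Section
\ref{rank} contains the construction for rings with a rank function. The
structure theorem is proved in Section \ref{struct}, and in Section
\ref{appl} we apply it to some familiar rings.

\section{Preliminaries}\label{prelim}

Rings have an identity and modules are right modules. Our reference for
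regular rings is \cite{G}. Over a regular ring a finitely generated
submodule of a projective module is a direct summand. Hence images,
kernels and preimages of finitely generated submodules, under maps of
finitely generated projective modules, are again finitely generated
projective.

Two idempotents $e,f$ of $R$ are \emph{equivalent} if $eR\cong fR$. This
is a left-right symmetric condition. A ring is \emph{directly finite} if
$xy=1$ implies $yx=1$. It has \emph{bounded index} if there is an $n$
such that $x^n=0$ for every nilpotent $x$. A regular ring is
\emph{abelian} if its idempotents are central, and an idempotent $e$ is
abelian if $eRe$ is.

\begin{defn}
A \emph{rank function} on a regular ring $Q$ is a map
$\rk:Q\to[0,1]$ which vanishes only at $0$ and satisfies $\rk(1)=1$,
$\rk(xy)\leq\min(\rk x,\rk y)$ and $\rk(e+f)=\rk e+\rk f$ for orthogonal
idempotents $e,f$.
\end{defn}

Then $\rk(x-y)$ is a metric on $Q$. There is also an additive real
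valued function $d$ on the finitely generated projective modules with
$d(xQ)=\rk x$ (see \cite[Chapter 16]{G}). For a map $\varphi$ between
such modules we put $\rk\varphi=d(\operatorname{Im}\varphi)$.

Now let $R$ be regular and right self-injective. We need the following
results from \cite[Chapters 8--10 and 16]{G}.
\begin{enumerate}
\item[(F1)] Each corner $eRe$ is regular and right self-injective.
\item[(F2)] $R=R_f\times R_\infty\times R_2\times R_3$, with factors of
types $\mathrm{I}_f$, $\mathrm{I}_\infty$, II and III respectively. Here
$R_f\cong\prod_{n\geq1}M_n(A_n)$ with each $A_n$ abelian regular or
zero. The identity of $R_\infty\times R_3$ is the sum of two orthogonal
idempotents equivalent to it. The ring $R_2$ has no nonzero abelian
idempotent, and if $R_2\neq0$ it has an idempotent $e\neq0$ with $eR_2e$
directly finite.
\item[(F3)] If $R\neq 0$ has no central idempotents other than $0$ and
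$1$, it is prime. If it is also of type $\mathrm{I}_\infty$, it is the
endomorphism ring of an infinite dimensional vector space over a
division ring.
\item[(F4)] If $R$ has no nonzero abelian idempotent, then for each
$n\geq1$ every idempotent is a sum of $n$ orthogonal, pairwise
equivalent idempotents.
\item[(F5)] If $R$ is directly finite and $M$ is a maximal two-sided
ideal, then $R/M$ is directly finite and right self-injective.
\item[(F6)] If $R$ is simple and directly finite, then it has a rank
function, and of any two finitely generated projective modules one
embeds in the other.
\end{enumerate}

It is convenient to isolate a consequence of self-injectivity which does
not depend on the side.

\begin{defn}
A ring $R$ \emph{has products} if for every family $(h_i)$ of orthogonal
idempotents there is an injective ring homomorphism
$\prod_i h_iRh_i\to R$, not necessarily preserving the identity.
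\end{defn}

\begin{lem}\label{prod}
If $R$ is regular and right self-injective, then $R$ and $R^{\op}$ have
products.
\end{lem}
\begin{proof}
Let $cR$, with $c=c^2$, be an injective hull of $M=\bigoplus h_iR$ in
$R$. The ring $\prod h_iRh_i$ acts faithfully on $M$ by left
multiplication. Each endomorphism of $M$ extends to $cR$, and the
extension is unique because $cR/M$ is singular and $cR$ is nonsingular.
So $\prod h_iRh_i$ embeds in $\End(cR)=cRc$. The same map serves for the
opposite rings.
\end{proof}

\begin{lem}\label{inherit}
A right self-injective ring which is a left or right V-ring is regular.
Factor rings and corners of a regular right V-ring are right V-rings.
\end{lem}
\begin{proof}
A V-ring has zero Jacobson radical \cite{MV}, and a right self-injective
ring is regular modulo its radical \cite{U}. The claim on factor rings
is immediate. A simple $eRe$-module has the form $Se$ for a simple
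$R$-module $S$, and
$$\Hom_{eRe}(-,Se)\cong\Hom_R(-\otimes_{eRe}eR,\,S).$$
This functor is exact since $eRe$ is regular and $S$ is injective.
\end{proof}

\section{Two obstructions to the injectivity of simple modules}\label{obstr}

\subsection{Counting extensions}

We first put the counting argument of the introduction in the form in
which it will be used.

\begin{lem}\label{count}
Let $T$ be a regular subring of $R$, possibly with a different identity.
Let $\N$ be an ideal of $T$, let $g\in T\setminus\N$ and let
$(x_\alpha)_{\alpha\in\Lambda}$ be a family in $T$. Assume that for each
finite $F\subseteq\Lambda$ and each $\alpha\in F$ there is a $w\in T$
with
$$wx_\beta-\delta_{\alpha\beta}\,g\in\N\qquad\text{for all }\beta\in F.$$
If $R$ is a right V-ring, then $|R|\geq2^{|\Lambda|}$.
\end{lem}
\begin{proof}
We have $g\notin\N R$. Otherwise, as $T$ is regular, $g\in zR$ for an
idempotent $z\in\N$, and then $g=zg\in\N$. Let $S$ be a simple quotient
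of the nonzero cyclic module $(gR+\N R)/\N R$, and let $s\neq0$ be the
image of $g$ in $S$.

Suppose $\sum_{\beta\in F}x_\beta t_\beta=0$ with $t_\beta\in R$, and
let $\alpha\in F$. Multiplying by $w$ gives $gt_\alpha\in\N R$, so
$st_\alpha=0$. Hence for each $X\subseteq\Lambda$ there is a
homomorphism $\sum_\alpha x_\alpha R\to S$ sending $x_\alpha$ to $s$ if
$\alpha\in X$ and to $0$ if not. Since $S$ is injective, it is given by
an element $s_X\in S$. Different sets give different elements, so
$|R|\geq|S|\geq2^{|\Lambda|}$.
\end{proof}

When a large division subring is available, the usual
Erd\H{o}s--Kaplansky argument provides the family.

\begin{prop}\label{division}
Let $R$ be a right V-ring which has products. Suppose that $R$ contains
a division subring $K$, and $\mu\geq\aleph_0$ orthogonal idempotents
equivalent to $1$. Then $|R|\geq2^{|K|^\mu}$.
\end{prop}
\begin{proof}
Let $I$ be the set of nonempty finite subsets of $\mu$. For $i\in I$ we
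choose an integer $n_i$ and columns $y_{i,a}\in K^{n_i}$, indexed by
$a\in K^i$, such that any $|i|$ of them are right linearly independent.
If $K$ is finite we take a basis of a space of dimension $|K^i|$. If $K$
is infinite we take $n_i=|i|$ and choose the columns one after another,
using that $K^{n_i}$ is not a union of fewer than $|K|$ proper
subspaces. Indeed, on each such subspace some coordinate is a fixed
linear combination of the preceding ones, so a vector outside all of
them can be found coordinate by coordinate.

Grouping the given idempotents we get orthogonal idempotents $h_i$,
$i\in I$, with $h_iRh_i\cong M_{n_i}(R)$. So the regular ring
$T=\prod_iM_{n_i}(K)$ embeds in $R$. Let $\N$ consist of the $t\in T$
for which there is an $i_0$ such that $t_i=0$ whenever $i\supseteq i_0$.
Let $g$ have the matrix unit $e_{11}$ in every component. For
$\alpha\in K^\mu$ let the $i$th component of $x_\alpha$ have first
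column $y_{i,\alpha|i}$ and its other columns zero.

If $F\subseteq K^\mu$ is finite, then for all large $i$ the restrictions
$\alpha|i$, $\alpha\in F$, are distinct and $|i|\geq|F|$. The
corresponding columns are then independent, so Lemma \ref{count}
applies.
\end{proof}

\subsection{Ultraproducts of simple modules}

The second obstruction does not depend on the size of the ring. Instead
of the elements of a module we count the ways in which they can vanish.

\begin{prop}\label{ultra}
For each $n\geq1$ let $R_n$ be a ring containing a system of
$2^n\times2^n$ nonzero matrix units, whose diagonal sum need not be $1$.
Let $\U$ be a nonprincipal ultrafilter on the positive integers. Then
$R=\prod R_n/\U$ is neither a right nor a left V-ring, and the same
holds for $\prod R_n$.
\end{prop}
\begin{proof}
It is enough to show that $R$ is not a right V-ring. Write the matrix
units as $e^n_{\sigma,\tau}$ with $\sigma,\tau\in\{0,1\}^n$, and let $0$
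denote the zero sequence. Let $S_n$ be a simple quotient of
$e^n_{0,0}R_n$ and let $s_n$ be the image of $e^n_{0,0}$. Then
$S=\prod S_n/\U$ is a simple $R$-module and $s=(s_n)$ is a nonzero
element of it.

Let $C$ be the set of infinite sequences of zeros and ones. For
$\alpha\in C$ put $x_\alpha=(e^n_{\alpha|n,0})_n\in R$. If
$\sum_\beta x_\beta t_\beta=0$ is a finite relation, multiplication on
the left by $(e^n_{0,\alpha|n})_n$ shows that $st_\alpha=0$. So for each
$X\subseteq C$ there is a homomorphism $\sum x_\alpha R\to S$ which
sends $x_\alpha$ to $s$ for $\alpha\in X$ and to $0$ otherwise.

Suppose that $S$ is injective. Then there is a $v=(v_n)\in S$ with
$X=\{\alpha: vx_\alpha\neq0\}$. Put
$B_n=\{\sigma\in\{0,1\}^n: v_ne^n_{\sigma,0}\neq0\}$. We get
$$X=\bigl\{\alpha\in C:\ \{n:\alpha|n\in B_n\}\in\U\bigr\}.$$
But there are only $2^{\aleph_0}$ sequences $(B_n)$, while there are
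$2^{2^{\aleph_0}}$ sets $X$.
\end{proof}

\section{Submodules in general position over rings with a rank function}\label{rank}

In this section $Q$ is a simple regular ring with a rank function, and
we assume:
\begin{enumerate}
\item[(a)] of any two finitely generated projective modules, one embeds
in the other;
\item[(b)] for each $n\geq1$, every idempotent is a sum of $n$
orthogonal, pairwise equivalent idempotents.
\end{enumerate}
These hypotheses pass to $Q^{\op}$. By (a), a finitely generated
projective module $A$ embeds in another one $B$ as soon as
$d(A)\leq d(B)$.

\subsection{The covering radius of a small corner}

Let us fix an infinite cardinal $\nu$.

\begin{defn}
For a nonempty $X\subseteq Q$, we let $\cov(X)$ be the infimum of the
numbers $t\geq0$ with the following property: there is an $A\subseteq Q$
with $|A|<\nu$ such that every $x\in X$ satisfies $\rk(x-a)\leq t$ for
some $a\in A$.
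\end{defn}

Clearly $\cov$ is monotone, and it vanishes on sets with fewer than
$\nu$ elements. Write $X+Y$ and $X\cdot Y$ for the sets of all $x+y$ and
of all $xy$, with $x\in X$ and $y\in Y$. Since $xy-ab=(x-a)y+a(y-b)$ we
have
\begin{equation}\label{sub}
\cov(X+Y)\leq\cov X+\cov Y,\qquad \cov(X\cdot Y)\leq\cov X+\cov Y.
\end{equation}

Viewing $Q$ as a matrix ring over a corner of rank $p$, we only get from
this that the corner has covering radius at least $p^2\cov(Q)$. We need
an arbitrarily large multiple of $p^2$.

\begin{lem}\label{riesz}
Suppose $\cov(Q)>0$. Then for each $\sigma>0$ there is an idempotent $f$
such that $p=\rk f$ satisfies
$$0<p\leq\sigma\qquad\text{and}\qquad p^2\leq\sigma\cov(fQf).$$
\end{lem}
\begin{proof}
By (b) there is an idempotent $e\neq0$ with $s=\rk e\leq\sigma/8$. Put
$r=\cov(eQe)$, so that $r\leq s$. As $Q$ is simple, $1=\sum a_ieb_i$ for
finitely many $a_i,b_i$. Then $Q=\sum_{i,j}a_i(eQe)b_j$, and \eqref{sub}
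gives $r>0$.

Take $A\subseteq Q$ with $|A|<\nu$ such that each element of $eQe$ is
within $2r$ of an element of $A$. We may replace each $a\in A$ by $eae$.
Then $eQe\subseteq A+X$, where $X=\{w\in eQe:\rk w\leq2r\}$. Therefore
$r\leq\cov X$.

Let $n\geq 1$ be the integer part of $s/r$. By (b) there are $n\times n$
matrix units $e_{ij}$ with $\sum e_{ii}=e$. Put $f=e_{11}$ and
$p=\rk f=s/n$. Then $r\leq p<2r$. If $w\in X$, then $wQ$ is isomorphic
to a direct summand of $fQ\oplus fQ$, so the endomorphism $w$ of $eQ$
factors through $fQ\oplus fQ$. This says that
$$X\subseteq (eQf)\cdot(fQe)+(eQf)\cdot(fQe).$$
Also $eQf=\sum_ie_{i1}(fQf)$ and $fQe=\sum_i(fQf)e_{1i}$. So by
\eqref{sub} we have $r\leq4n\cov(fQf)$, and
$$\cov(fQf)\geq\frac{r}{4n}>\frac{p}{8n}=\frac{p^2}{8s}\geq\frac{p^2}{\sigma}.$$
Finally $p\leq s\leq\sigma$.
\end{proof}

\subsection{The transfinite construction}

\begin{thm}\label{genpos}
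Suppose $\cov(Q)>0$ and let $0<\theta\leq1$. There are finitely
generated projective modules $P\neq0$ and $H$, with $d(H)\leq\theta$,
and monomorphisms $y_\beta:P\to H$, $\beta<\nu$, with the following
property. For any $k\geq1$ and any distinct $\beta_1,\dots,\beta_k$, the
map
$$Y=(y_{\beta_1},\dots,y_{\beta_k}):P^k\to H$$
satisfies $d(\ker Y)\leq\theta k^2d(P)$.
\end{thm}
\begin{proof}
Take $f$ and $p$ from Lemma \ref{riesz} with $\sigma=\theta^2/10$. Put
$F=fQ$ and $\rho=\cov(fQf)>0$. Let $m$ be the least integer with
$m\geq4p/(\theta\rho)$ and put $H=F^{m+1}$, with coordinates numbered
from $0$ to $m$. Then
$$d(H)\leq\frac{4p^2}{\theta\rho}+2p\leq\frac{4\sigma}{\theta}+2\sigma\leq\theta.$$
By (b) we can choose $P$ with $0<d(P)\leq\rho/4$.

Let $\beta<\nu$ and assume that $y_\gamma$ is defined for
$\gamma<\beta$. Let $\LL$ be the set of all finite sums of the
submodules $y_\gamma P$, $\gamma<\beta$, including $0$. Then
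$|\LL|<\nu$. We will find a monomorphism $y_\beta$ such that
\begin{equation}\label{step}
d(y_\beta P\cap L)\leq\theta\,d(P)+\theta\,d(L)\qquad\text{for all }L\in\LL.
\end{equation}

We first construct a map $x:F\to H$. For $L\in\LL$ and $1\leq j\leq m$
put
$$Z_{L,j}=\{v_j:\ v\in L,\ v_0=\dots=v_{j-1}=0\}\subseteq F.$$
These are successive quotients in a filtration of $L$, so
$\sum_jd(Z_{L,j})\leq d(L)$. There is a homomorphism
$\varphi_{L,j}:F^j\to F$ such that
\begin{equation}\label{graph}
v_j-\varphi_{L,j}(v_0,\dots,v_{j-1})\in Z_{L,j}\qquad\text{for all }v\in L.
\end{equation}
To get it, let $\pi:L\to F^j$ be the projection on the coordinates
$0,\dots,j-1$. Then compose a retraction $F^j\to\pi(L)$, a section
$\pi(L)\to L$ of $\pi$, and the $j$th coordinate.

Put $u_0=\mathrm{id}_F$. We choose $u_1,\dots,u_m$ in $\End(F)=fQf$, in
this order, so that the endomorphisms
$$\psi_{L,j}=u_j-\varphi_{L,j}\circ(u_0,\dots,u_{j-1})$$
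satisfy $\rk\psi_{L,j}>\rho/2$ for all $L\in\LL$. This is possible by
the definition of $\rho$, since $u_j$ has to stay away from fewer than
$\nu$ elements. Let $x=(u_0,\dots,u_m):F\to H$. It is a monomorphism. We
claim that
\begin{equation}\label{escape}
d(x^{-1}L)\leq p-\rho/4\qquad\text{if }L\in\LL\text{ and }d(L)\leq p/\theta.
\end{equation}
For such an $L$ there is a $j\geq 1$ with
$d(Z_{L,j})\leq p/(\theta m)\leq\rho/4$. By \eqref{graph}, $\psi_{L,j}$
maps $x^{-1}L$ into $Z_{L,j}$. Hence
$$\rho/2<\rk\psi_{L,j}\leq\bigl(p-d(x^{-1}L)\bigr)+\rho/4,$$
which proves the claim.

Next we restrict $x$ to a well chosen part of $F$. For $L\in\LL$ put
$$\Phi(L)=d(x^{-1}L)-\theta\,d(L).$$
We have $\Phi(0)=0$ and $\Phi\leq p$. So there is an $L_0\in\LL$ with
$\Phi(L_0)\geq0$ and $\Phi(L_0)\geq\sup\Phi-\theta\,d(P)$. The first
inequality gives $d(L_0)\leq p/\theta$. By \eqref{escape} a complement
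of $x^{-1}L_0$ in $F$ has dimension at least $\rho/4\geq d(P)$. So there
is a monomorphism $\iota:P\to F$ with $\iota P\cap x^{-1}L_0=0$. We put
$y_\beta=x\iota$.

Let $L\in\LL$. Then $\iota P\cap x^{-1}L$ and $x^{-1}L_0$ are
independent submodules of $x^{-1}(L_0+L)$, and $L_0+L\in\LL$. Therefore
\begin{align*}
d(y_\beta P\cap L)&=d(\iota P\cap x^{-1}L)
 \leq d\bigl(x^{-1}(L_0+L)\bigr)-d(x^{-1}L_0)\\
&=\Phi(L_0+L)-\Phi(L_0)+\theta\bigl(d(L_0+L)-d(L_0)\bigr)\\
&\leq\theta\,d(P)+\theta\,d(L).
\end{align*}
This is \eqref{step}, and the induction is complete.

Finally let $\beta_1<\dots<\beta_k$. By \eqref{step},
$$d(\ker Y)=\sum_{j=1}^kd\Bigl(y_{\beta_j}P\cap\sum_{i<j}y_{\beta_i}P\Bigr)
\leq\sum_{j=1}^k\theta j\,d(P)\leq\theta k^2d(P),$$
as required.
\end{proof}

Now we let $\nu$ and $\theta$ vary and put the resulting families
together.

\begin{thm}\label{typeII}
If $Q$ has products, then $Q$ is not a right V-ring.
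\end{thm}
\begin{proof}
Let $k_0$ be the prime field of $Q$. Repeated use of (b) gives a unital
copy of $M_2(k_0)\otimes M_2(k_0)\otimes\cdots$ in $Q$. The idempotents
$e_{11}$ of the different factors form an infinite set $U_0$ in which
distinct elements are at distance $1/2$. For $n\geq1$ let
$U_n\supseteq U_{n-1}$ be maximal among the subsets of $Q$ whose
distinct elements are at distance at least $2^{-n}$. Put
$\Lambda=\prod_{n\geq1}U_n$. By maximality every element of $Q$ is the
limit of a sequence in $\Lambda$, so
\begin{equation}\label{size}
|Q|\leq|\Lambda|.
\end{equation}

A ball of radius less than $2^{-n-1}$ contains at most one element of
$U_n$. So $\cov(Q)>0$ for the cardinal $\nu=|U_n|$. We apply Theorem
\ref{genpos} with this $\nu$ and with $\theta=2^{-n}$, and we get
modules $P_n$, $H_n$ and monomorphisms $y_{n,a}:P_n\to H_n$. Since
$|U_1\times\dots\times U_n|=|U_n|$, we may index these by
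$a\in U_1\times\dots\times U_n$. We regard $P_n$ as a direct summand of
$H_n$, and we let $g_n\in\End(H_n)$ be a projection onto it.

Since $d(H_n)\leq2^{-n}$, by (a) we can choose inductively orthogonal
idempotents $h_n$ with $h_nQ\cong H_n$. So the regular ring
$T=\prod_{n\geq1}\End(H_n)$ embeds in $Q$. The set
$$\N=\Bigl\{(t_n)\in T:\ \lim_{n\to\infty}\frac{\rk t_n}{d(P_n)}=0\Bigr\}$$
is an ideal of $T$ which does not contain $g=(g_n)$. For
$\alpha\in\Lambda$ let $\alpha|n$ be the sequence of its first $n$
terms, and put $x_\alpha=(y_{n,\alpha|n}\,g_n)_n\in T$.

Let $\alpha_1,\dots,\alpha_k$ be distinct elements of $\Lambda$. For all
large $n$ the sequences $\alpha_j|n$ are distinct. Let
$Y_n:P_n^k\to H_n$ be the corresponding map, and choose
$W_n:H_n\to P_n^k$ with $Y_nW_nY_n=Y_n$. The image of $1-W_nY_n$ is
$\ker Y_n$, so its rank is at most $2^{-n}k^2d(P_n)$. Fix $i\leq k$ and
let $w_n:H_n\to P_n\subseteq H_n$ be the $i$th component of $W_n$. Then
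$$\rk\bigl(w_n\,y_{n,\alpha_j|n}\,g_n-\delta_{ij}\,g_n\bigr)\leq2^{-n}k^2d(P_n)
\qquad(1\leq j\leq k).$$
Put $w_n=0$ for the remaining values of $n$, and $w=(w_n)$. We get
$wx_{\alpha_j}-\delta_{ij}g\in\N$ for all $j$. If $Q$ were a right
V-ring, Lemma \ref{count} would give $|Q|\geq2^{|\Lambda|}$,
contradicting \eqref{size}.
\end{proof}

\section{The structure of self-injective V-rings}\label{struct}

We can now go through the decomposition (F2) one factor at a time.

\begin{thm}\label{main}
Let $R$ be a right self-injective ring which is a right V-ring or a left
V-ring. Then
$$R\cong B\times Q_1\times\dots\times Q_m\qquad(m\geq0),$$
where $B$ is a finite product of matrix rings over abelian regular rings
and each $Q_i$ is a prime ring of type III. Moreover
$|Q_i|\geq2^{|K|^{\aleph_0}}$ for every division subring $K$ of $Q_i$.
\end{thm}
\begin{proof}
By Lemma \ref{inherit}, $R$ is regular, and its factor rings and corners
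are V-rings on the same side as $R$. The other hypotheses of Proposition
\ref{division} and Theorem \ref{typeII} are left-right symmetric, so we
may use these results on that side. Write
$R=R_f\times R_\infty\times R_2\times R_3$ as in (F2).

Suppose that $R_2\neq0$. Take an idempotent $e\neq0$ in $R_2$ with $eRe$
directly finite, and let $Q$ be a simple factor ring of $eRe$. By (F1)
and (F5), $Q$ is regular, directly finite and right self-injective. By
(F4) applied to $R_2$, it is an $n\times n$ matrix ring for every $n$,
so it is not artinian. Hence it has no nonzero abelian idempotent: the
corner of such an idempotent would be a division ring, and $Q$ would
have nonzero socle. So by (F4) and (F6) the ring $Q$ satisfies the
hypotheses of Section \ref{rank}, and by Lemma \ref{prod} it has
products. This contradicts Theorem \ref{typeII}. Thus $R_2=0$.

We have $R_f\cong\prod_nM_n(A_n)$. If infinitely many $A_n$ were
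nonzero, a subproduct would contradict Proposition \ref{ultra}. So
$B=R_f$ has the stated form.

Now let $R'=R_\infty\times R_3$. By (F2), each nonzero direct factor of
$R'$ contains infinitely many orthogonal idempotents equivalent to its
identity. In particular it contains matrix units of every size. Suppose
that $R'$ has infinitely many central idempotents. Then it has an
infinite sequence $(c_n)$ of nonzero orthogonal ones. The ring
homomorphism $R'\to\prod c_nR'$ is onto, because every homomorphism
$\bigoplus c_nR'\to R'$ extends to $R'$. This again contradicts
Proposition \ref{ultra}. So by (F3), $R'$ is a finite product of prime
rings, each of type $\mathrm{I}_\infty$ or III.

A prime factor of type $\mathrm{I}_\infty$ is a ring $E=\End(V_K)$ with
$\mu=\dim V$ infinite. It contains a copy of $K$, and since
$V\cong V^{(\mu)}$ it contains $\mu$ orthogonal idempotents equivalent
to $1$. But $|E|=|K|^\mu$, which Proposition \ref{division} rules out.
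So all the prime factors have type III. The bound on their size is
Proposition \ref{division} with $\mu=\aleph_0$.
\end{proof}

\begin{cor}\label{dirfin}
For a directly finite right self-injective ring $R$ the following are
equivalent.
\begin{enumerate}
\item $R$ is a right V-ring.
\item $R$ is a left V-ring.
\item $R$ is a finite product of matrix rings over abelian regular rings.
\item $R$ is regular of bounded index.
\end{enumerate}
\end{cor}
\begin{proof}
A nonzero ring of type III is not directly finite, so by Theorem
\ref{main} each of (1) and (2) implies (3). Condition (3) implies (4),
and a regular ring of bounded index has artinian primitive factors
\cite[Chapter 7]{G}. Such a ring is a V-ring on both sides
\cite[Chapter 6]{G}.
\end{proof}

\begin{rem}
We do not know whether $m>0$ can happen in Theorem \ref{main}. This is
all that remains of the question in the introduction. If $Z$ is the
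center of $Q_i$, then $Z$ is a field and the theorem gives
$\dim_ZQ_i\geq2^{|Z|^{\aleph_0}}\geq2^{2^{\aleph_0}}$.
\end{rem}

\section{Some rings with non-injective simple modules}\label{appl}

We close with three applications. A ring which is self-injective on both
sides is directly finite by a theorem of Utumi \cite{U}. So Corollary
\ref{dirfin} gives a complete answer for these rings.

\begin{cor}\label{twosided}
A left and right self-injective ring is a right V-ring if and only if it
is a finite product of matrix rings over abelian regular rings.
\end{cor}

This covers the completion of any regular ring with respect to a rank
function \cite[Chapter 19]{G}. It also covers the algebra of operators
affiliated with a finite von Neumann algebra $M$ (see \cite{B}). With no
separability assumption, this algebra is a V-ring exactly when $M$ is a
finite direct sum of matrix algebras over commutative von Neumann
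algebras.

Proposition \ref{division} disposes of the standard examples of type
III, such as the maximal quotient ring of a noncommutative free algebra
of any rank.

\begin{cor}
Let $A$ be a domain of infinite dimension $\mu$ over a central subfield
$k$, and suppose that $A$ contains a direct sum of $\mu$ nonzero right
ideals. Then its maximal right quotient ring $Q$ is neither a right nor
a left V-ring.
\end{cor}
\begin{proof}
The ring $Q$ is regular and right self-injective, and it contains a
direct sum of $\mu$ right ideals isomorphic to $Q$. Enlarge this sum by
one more summand to an essential right ideal. The projections on the
$\mu$ given summands then extend uniquely to $Q$, and so give $\mu$
orthogonal idempotents equivalent to $1$. An element $q\in Q$ is
determined by the $k$-subspace $\{(a,b)\in A\oplus A: qa=b\}$. Hence
$|Q|\leq|k|^\mu$, and we apply Lemma \ref{prod} and Proposition
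\ref{division} to $Q$ and $Q^{\op}$.
\end{proof}

Lastly, bounded index is exactly what is needed for a regular ring to
remain a V-ring under countable products.

\begin{cor}
A regular ring $R$ has bounded index if and only if $R^{\mathbb N}$ is a
right V-ring, and if and only if some nonprincipal ultrapower
$R^{\mathbb N}/\U$ is a right V-ring.
\end{cor}
\begin{proof}
If $R$ has bounded index, then so do the regular rings $R^{\mathbb N}$
and $R^{\mathbb N}/\U$, and they are V-rings. If not, $R$ contains
nonzero matrix units of every size \cite[Chapter 7]{G}, and Proposition
\ref{ultra} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} S. K. Berberian, \emph{The maximal ring of quotients of a
finite von Neumann algebra}, Rocky Mountain J. Math. \textbf{12} (1982),
149--164.

\bibitem{FS} D. R. Farkas and R. L. Snider, \emph{Group algebras whose
simple modules are injective}, Trans. Amer. Math. Soc. \textbf{194}
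(1974), 241--248.

\bibitem{G} K. R. Goodearl, \emph{Von Neumann Regular Rings}, 2nd ed.,
Krieger, Malabar, 1991.

\bibitem{J} N. Jacobson, \emph{Lectures in Abstract Algebra II: Linear
Algebra}, Van Nostrand, New York, 1953.

\bibitem{JST} S. K. Jain, A. K. Srivastava and A. A. Tuganbaev,
\emph{Cyclic Modules and the Structure of Rings}, Oxford University
Press, Oxford, 2012.

\bibitem{MV} G. O. Michler and O. E. Villamayor, \emph{On rings whose
simple modules are injective}, J. Algebra \textbf{25} (1973), 185--201.

\bibitem{O} B. L. Osofsky, \emph{A generalization of quasi-Frobenius
rings}, J. Algebra \textbf{4} (1966), 373--387.

\bibitem{RZ} A. Rosenberg and D. Zelinsky, \emph{Finiteness of the
injective hull}, Math. Z. \textbf{70} (1959), 372--380.

\bibitem{T} D. V. Tyukavkin, \emph{Regular self-injective rings and
V-rings}, Algebra and Logic \textbf{33} (1994).

\bibitem{U} Y. Utumi, \emph{On continuous rings and self injective
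rings}, Trans. Amer. Math. Soc. \textbf{118} (1965), 158--173.

\end{thebibliography}

\end{document}
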